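\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathbf{i}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[Generators of the real Cremona group]{Generators of the real Cremona group:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and Mangolte proved that projectivities, two quadratic involutions and the standard quintic transformations generate $\Bir_\R(\p^2)$. We deduce this directly from the Noether equalities and B\'ezout's theorem.
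\end{abstract}

\maketitle

\begin{quote}\small
\textit{MSC 2020:} 14E07, 14P25, 14J26
\par\medskip\noindent
\textit{Keywords:} real Cremona group, Noether equalities, de Jonqui\`eres map, quintic transformation
\end{quote}

\section{Introduction}
\subsection{On the generators of $\Bir_\R(\p^2)$}
By the theorem of Noether and Castelnuovo \cite{Cas}, every birational transformation of the complex projective plane is a product of projectivities and copies of
$$\sigma_0\colon (x:y:z)\dashrightarrow (yz:xz:xy).$$
Over $\R$, such products have only real base-points, so more generators are needed. One of them is
$$\sigma_1\colon (x:y:z)\dashrightarrow (y^2+z^2:xy:xz),$$
with base-points $(1:0:0)$ and $(0:1:\pm\im)$. The others are the \emph{standard quintic transformations}, whose base-points are three pairs of conjugate imaginary points of the plane (Example~\ref{Exa:Quintic}). The purpose of this note is to give a short proof of the following result.

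\begin{thm}[{\cite[Theorem 1.1]{BM}}]\label{Thm:Main}
Let $G\subset\Bir_\R(\p^2)$ be the subgroup generated by $\Aut_\R(\p^2)$, $\sigma_0$, $\sigma_1$ and the standard quintic transformations. Then $G=\Bir_\R(\p^2)$.
\end{thm}

Blanc and Mangolte start from the factorisation of birational maps into Sarkisov links \cite{Isk}. They list the real rational Mori fibrations and the links between them, remove the special links, decompose the quintic maps with infinitely near base-points, and finally regroup the links case by case. The generators found by Lamy and Schneider over perfect fields \cite{LS} also come from the Sarkisov program, which had already inspired the work of Ronga and Vust \cite{RV} on maps without real base-points.

The proof below needs neither the factorisation theorem nor any of these classifications. In a coset $\varphi G$, we minimise the degree of the image of a general line through a point $p$, where $p$ is allowed to be \emph{imaginary}. If $p$ is real, one inequality on a Hirzebruch surface lowers this degree. If $p$ is imaginary, a variant of Noether's inequality provides three pairs of imaginary base-points of large multiplicity. Two quadratic maps turn them into six proper points of the plane, to which a standard quintic transformation applies.

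Several ingredients are borrowed. Induction on the degree minus the largest multiplicity, and the use of quadratic maps with a general base-point to separate infinitely near points, come from Alexander's proof over $\C$ \cite{Alex}. Section~\ref{Sec:Real} adapts to $\R$ the classical decomposition of de Jonqui\`eres maps and Castelnuovo's reduction, in its form on Hirzebruch surfaces (compare \cite[Chapter 2]{KSC}). The closest earlier argument to Section~\ref{Sec:Imag} that we know is Zimmermann's \cite[\S3.1]{Zim}. She lowers degrees by quadratic and quintic maps inside the group preserving a given pencil of conics, and relies on \cite{BM} for the quintic maps with infinitely near base-points. Such maps are not needed here.

Section~\ref{Sec:Lin} fixes the notation. Sections~\ref{Sec:Real} and~\ref{Sec:Imag} treat the two kinds of points $p$, and Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof}. Section~\ref{Sec:Other} comments on related results.

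\medskip

All surfaces and birational maps are defined over $\R$, whereas points and curves are complex. A point is \emph{imaginary} if it is not real, and \emph{proper} if it is not infinitely near. A point \emph{lies over} a proper point if it is equal or infinitely near to it.

\section{Linear systems, quadratic and quintic transformations}\label{Sec:Lin}

Let $\varphi\colon S\dashrightarrow\p^2$ be a birational map from a smooth projective surface. We write $\Lambda$ for its linear system, and $m(p)=m_\varphi(p)$ for the multiplicity of $\Lambda$ at a proper or infinitely near point $p$. We have $m(\bar p)=m(p)$, and $m(q)\le m(p)$ if $q$ is infinitely near to $p$ (see \cite{AC} for this language).

After all base-points are blown up, $\Lambda$ becomes the pull-back of the system of lines by a birational morphism. It is thus nef, has self-intersection $1$, and has intersection $-3$ with the canonical class. This gives the \emph{Noether equalities}
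\begin{equation}\label{Eq:Noether}
\sum_p m(p)^2=\Lambda^2-1,\qquad \sum_p m(p)=-K_S\cdot\Lambda-3,
\end{equation}
and \emph{B\'ezout's inequality}: the multiplicities at distinct points of a curve $C$, or of its strict transforms, add up to at most $\Lambda\cdot C$.

If $S=\p^2$ and $\deg\varphi=d$, the two sums are $d^2-1$ and $3(d-1)$. Their quotient shows that
\begin{equation}\label{Eq:Third}
\text{if $d>1$, then $m(p)>d/3$ for some proper point $p$.}
\end{equation}
B\'ezout's inequality for the line joining two conjugate points shows that
\begin{equation}\label{Eq:Half}
\text{$2m(p)\le d$ whenever $p$ lies over an imaginary point of $\p^2$.}
\end{equation}

\begin{dfn}
For $\varphi\in\Bir_\R(\p^2)$ and a proper point $p\in\p^2$, real or not, we put
$$\kappa(\varphi,p)=\deg\varphi-m_\varphi(p).$$
This positive integer is the degree of the image by $\varphi$ of a general line through $p$.
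\end{dfn}

In the next two examples, $g=\eta\pi^{-1}$, where $\pi,\eta\colon X\to\p^2$ are blow-ups of proper points. We compare a map $\varphi\in\Bir_\R(\p^2)$, of degree $d$ and multiplicities $m$, with $\varphi'=\varphi g^{-1}$, of degree $d'$ and multiplicities $m'$.

Both maps induce the same linear system on $X$. Its intersection with the pull-back of a line by $\eta$ is $d'$, and its intersection with a curve contracted by $\eta$ is the value of $m'$ at the image of that curve. Any point $t$ which is not a base-point of $g$ is a proper or infinitely near point of $X$. It therefore defines a proper or infinitely near point $g(t)$ of the target plane, and $m'(g(t))=m(t)$.

\begin{example}\label{Exa:Quad}
Let $p\in\p^2$ be imaginary and $s\in\p^2$ be real, with $p,\bar p,s$ not collinear. The real and imaginary parts of a vector representing $p$, together with a real vector representing $s$, form a basis of $\R^3$. So some $\alpha\in\Aut_\R(\p^2)$ sends $p,\bar p,s$ to the base-points of $\sigma_1$. We call $g=\sigma_1\alpha\in G$ a \emph{quadratic map centred at $p,\bar p,s$}.

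Its linear system consists of the conics through these points, and it contracts the lines $\bar ps$, $ps$, $p\bar p$ onto three distinct points $p',\bar p',s'$. Setting $\varepsilon=2m(p)+m(s)-d$, we obtain
\begin{equation}\label{Eq:Quad}
d'=d-\varepsilon,\qquad m'(p')=m(p)-\varepsilon,\qquad m'(s')=m(s)-\varepsilon.
\end{equation}
In particular $\kappa(\varphi',p')=\kappa(\varphi,p)$. When $\varepsilon>0$, the assumption that $p,\bar p,s$ are not collinear is automatic, by B\'ezout's inequality.
\end{example}

\begin{example}\label{Exa:Quintic}
Let $p,\bar p,q,\bar q,r,\bar r$ be six imaginary proper points of $\p^2$ that lie on no conic. No three of them are collinear. Indeed, if a line contained one point of each pair, its union with its conjugate would contain all six points. If it contained a pair and a third point, it would be real and contain two pairs, and we could add the line through the last pair.

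The blow-up $\pi\colon X\to\p^2$ of the six points is thus a smooth cubic surface. On $X$, the conics through five of the points become six disjoint $(-1)$-curves, permuted by conjugation. Contracting them gives a real form of $\p^2$ with real points, hence a morphism $\eta\colon X\to\p^2$. The maps $g=\eta\pi^{-1}$ obtained in this way are the \emph{standard quintic transformations} of \cite[Example 3.1]{BM}.

The linear system of $g$ consists of the quintics which are double at the six points. For $t\in\{p,q,r\}$, let $t'$ be the image of the conic that omits $t$; it is an imaginary proper point. Setting $\delta=m(p)+m(q)+m(r)-d$, we obtain
\begin{equation}\label{Eq:Quintic}
d'=d-4\delta,\qquad m'(t')=m(t)-2\delta.
\end{equation}
Each contracted curve is disjoint from its conjugate, so it has no real point. Hence $g$ sends real proper points to real proper points.
\end{example}

\section{Lines through a real point}\label{Sec:Real}

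Let $J\subset\Bir_\R(\p^2)$ be the group of maps $g$ such that $\rho g=\rho$, where $\rho$ is the projection $(x:y:z)\dashrightarrow(y:z)$. In the chart $z=1$, it is the group $\PGL(2,\R(y))$ acting on the coordinate $x$.

\begin{lem}\label{Lem:J}
The group $J$ is contained in $G$.
\end{lem}

\begin{proof}
Let $H\subset\R(y)^*$ be the group of those $h$ for which $(x,y)\dashrightarrow(h(y)x,y)$ belongs to $G$. It contains $\R^*$. Conjugating by the projectivities $(x:ay+bz:cy+dz)$, we see that $H$ is stable under real homographic substitutions of $y$.

The group $G$ contains the three maps
$$\iota=\Big(\frac{y}{x},\,y\Big),\qquad \iota'=\Big(\frac{y+1}{x},\,y\Big),\qquad \sigma_1=\Big(\frac{y^2+1}{x},\,y\Big),$$
because $\iota=(yz:xy:xz)$ is $\sigma_0$ followed by a permutation of the coordinates, and $\iota'$ is conjugate to $\iota$ by a translation. From $\iota'\iota$ we get $(y+1)/y\in H$, so by substitution $H$ contains every polynomial $\ell$ of degree $1$. From $\sigma_1\iota$ we then get $y^2+1\in H$, so $H$ contains every $\ell^2+1$. Up to constants, these are all the irreducible real polynomials, whence $H=\R(y)^*$.

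The maps $x\mapsto hx$, $x\mapsto y/x$ and $x\mapsto x+1$ therefore lie in $G$, and they generate $\PGL(2,\R(y))$.
\end{proof}

\begin{prop}\label{Prop:Real}
Let $\varphi\in\Bir_\R(\p^2)\setminus G$ and let $p\in\p^2$ be a real point. There exist $\varphi'\in\varphi G$ and $p'\in\p^2$ such that $\kappa(\varphi',p')<\kappa(\varphi,p)$.
\end{prop}

\begin{proof}
We may assume that $p=(1:0:0)$, and we write $k=\kappa(\varphi,p)$. Consider the birational maps $\psi\colon\p^2\dashrightarrow\F_n$, $n\ge0$, whose composition with the ruling $\F_n\to\p^1$ of the Hirzebruch surface is $\rho$. Blowing up $p$ gives one of them. The linear system $\Lambda$ of $\varphi\psi^{-1}$ satisfies $\Lambda\cdot F=k$, where $F$ is a fibre. Choose $\psi$ so that the positive integer $\Lambda^2$ is minimal.

We claim that all multiplicities of $\Lambda$ are at most $k/2$. Otherwise some proper point $q\in\F_n$ has multiplicity $m>k/2$. If $q\neq\bar q$, these two points lie on distinct fibres, by B\'ezout's inequality. Blow up $\{q,\bar q\}$ and contract the strict transforms of the corresponding fibres. This elementary transformation leads to the projectivisation of another real vector bundle of rank $2$ on $\p^1$, that is, to another Hirzebruch surface. For each point blown up, $\Lambda^2$ changes by $(k-m)^2-m^2<0$, which contradicts the choice of $\psi$.

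Let $E$ be a section with $E^2=-n$, and put $u=\Lambda\cdot E\ge0$. Then $\Lambda\equiv kE+(u+nk)F$ and $-K_{\F_n}\equiv 2E+(n+2)F$. The claim and \eqref{Eq:Noether} give
$$nk^2+2ku-1\le\frac k2\,\big((n+2)k+2u-3\big).$$
This reads $k\big((n-2)k+2u\big)\le2-3k$, and the right-hand side is negative. Hence $2u<(2-n)k$, which leaves two cases.

$(a)$ $n=0$ and $u<k$. Let $\chi\colon\F_0\dashrightarrow\p^2$ be given by $((x:1),(y:1))\mapsto(x:y:1)$, the ruling being the second projection. It sends the curves equivalent to $E$ to the lines through $p'=(0:1:0)$. Thus $\varphi'=\varphi(\chi\psi)^{-1}$ satisfies $\kappa(\varphi',p')=u<k$.

$(b)$ $n=1$ and $u<k/2$. Let $\chi\colon\F_1\to\p^2$ be the blow-up of $p$. The map $\varphi'=\varphi(\chi\psi)^{-1}$ has degree $d'=\Lambda\cdot(E+F)<3k/2$.

In both cases $\chi\psi\in J$, so $\varphi'\in\varphi G$ by Lemma~\ref{Lem:J}. In case $(b)$ this forces $d'>1$, and \eqref{Eq:Third} gives a point $p'$ with $\kappa(\varphi',p')<2d'/3<k$.
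\end{proof}

\section{Lines through an imaginary point}\label{Sec:Imag}

In this section, $\varphi\in\Bir_\R(\p^2)$ has degree $d$ and multiplicities $m$.

\begin{dfn}
A triple $(p,q,r)$ of proper or infinitely near points is \emph{heavy} for $\varphi$ if the following hold:
\begin{enumerate}
\item the six points $p,\bar p,q,\bar q,r,\bar r$ are distinct and lie over imaginary points of $\p^2$;
\item each of them is proper or in the first neighbourhood of another one;
\item the \emph{excess} $\delta=m(p)+m(q)+m(r)-d$ is positive.
\end{enumerate}
\end{dfn}

Our first lemma is Noether's inequality, with orbits under conjugation in place of points.

\begin{lem}\label{Lem:Heavy}
Assume that $d>1$, that the largest multiplicity of $\varphi$ is attained at an imaginary proper point $p$, and that $2m(p)+m(s)\le d$ for every real point $s\in\p^2$. Then $p$ belongs to a heavy triple $(p,q,r)$.
\end{lem}

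\begin{proof}
If $d=2$, there are three simple base-points. One of them is real, against the hypothesis. So $d\ge3$, and \eqref{Eq:Half} gives $4m(p)\le4\lfloor d/2\rfloor<3(d-1)$. There are thus at least five base-points, forming at least three orbits under conjugation.

List the orbits by non-increasing multiplicity, starting with $\{p,\bar p\}$ and placing each point after those to which it is infinitely near. Let $p,q,r$ represent the first three orbits, and let $a\ge b\ge c\ge1$ be their multiplicities. Using \eqref{Eq:Noether} and $2b\le2a\le d$, we find
$$d(d-3c)+3c-1=\sum_t m(t)\big(m(t)-c\big)\le2a(a-c)+2b(b-c)\le d(a+b-2c).$$
Hence $a+b+c>d$. It follows that $b\ge c>d-2a$, so by hypothesis neither $q$ nor $r$ lies over a real point. This gives (1) and (3), and (2) results from the chosen order.
\end{proof}

\begin{lem}\label{Lem:Separate}
Let $(p,q,r)$ be heavy for $\varphi$, with $p$ proper. There is a quadratic map $g$ centred at $p,\bar p$ and a real point $s$ with $m(s)=0$, such that $(p',g(q),g(r))$ is heavy for $\varphi g^{-1}$, with the same excess. Moreover, if $t\in\{q,r\}$ is proper or in the first neighbourhood of $p$ or $\bar p$, then $g(t)$ is proper.
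\end{lem}

\begin{proof}
Let $Y$ be the blow-up of $p,\bar p$, and let $T$ be the set of those points among $q,\bar q,r,\bar r$ that are proper points of $Y$. The others, if any, are in the first neighbourhoods of points of $T$.

The strict transform of the real line $p\bar p$ avoids $T$. Indeed, if it contained $q$, say, it would contain $\bar q$, giving $2m(p)+2m(q)\le d$. As $2m(r)\le d$ by \eqref{Eq:Half}, the excess would not be positive.

The strict transforms on $Y$ of the lines through $p$ are pairwise disjoint, so only finitely many meet $T$. Choose a real point $s$ with $m(s)=0$, outside these lines and outside $p\bar p$. Since $T$ is stable under conjugation, all three lines contracted by $g$ avoid $T$. Hence $g$ induces an isomorphism from a neighbourhood of $T$ in $Y$ onto an open subset of $\p^2\setminus\{p',\bar p'\}$, and this isomorphism commutes with conjugation. This proves (1) and (2) for the new triple, as well as the last assertion.

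The excess equals $m(q)+m(r)-\kappa(\varphi,p)$, and none of these three terms changes.
\end{proof}

\begin{prop}\label{Prop:Imag}
Let $(p,q,r)$ be heavy for $\varphi$, with $p$ proper. There exist $\varphi'\in\varphi G$ and $p'\in\p^2$ such that $\kappa(\varphi',p')<\kappa(\varphi,p)$.
\end{prop}

\begin{proof}
Exchanging $q$ and $r$ if necessary, we may assume that $q$ is proper or in the first neighbourhood of $p$ or $\bar p$. Write
$$k=\kappa(\varphi,p),\quad b=m(q),\quad c=m(r),\quad \delta=b+c-k>0,\quad e=2(k-b).$$
We construct maps $\varphi_1,\dots,\varphi_4\in\varphi G$, and points $p_i,q_i,r_i,s_i$ corresponding to each other from one step to the next, with the following degrees and multiplicities.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|cccc}
 &\text{degree}&p_i&q_i&r_i&s_i\\ \hline
\varphi_1&2k&k&b&c&0\\
\varphi_2&2k+e&k&b+e&c&e\\
\varphi_3&2k+e-4\delta&k-2\delta&b+e-2\delta&c-2\delta&e\\
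\varphi_4&2k-4\delta&k-2\delta&b-2\delta&c-2\delta&0
\end{array}$$

$(1)$ Apply Lemma~\ref{Lem:Separate} at $p$. This gives $\varphi_1$ and a heavy triple $(p_1,q_1,r_1)$; the first row comes from \eqref{Eq:Quad} with $\varepsilon=d-2k$. Now $p_1,q_1$ are proper, and $r_1$ is proper or in the first neighbourhood of $q_1$ or $\bar q_1$. By \eqref{Eq:Noether} we have $2k^2+2b^2<(2k)^2$, so $e>0$.

$(2)$ Apply Lemma~\ref{Lem:Separate} to $\varphi_1$ and $(q_1,p_1,r_1)$, and call $s_1$ the real centre. The second row comes from \eqref{Eq:Quad} with $\varepsilon=-e$. The triple $(p_2,q_2,r_2)$ is heavy of excess $\delta$, and its three points are proper. The point $s_2$ is real and proper.

$(3)$ The multiplicities at $p_2,q_2,r_2$ and their conjugates add up to $2\deg\varphi_2+2\delta$. By B\'ezout's inequality, these six points lie on no conic. They are thus the base-points of a standard quintic transformation $g$, and we put $\varphi_3=\varphi_2g^{-1}$. The third row comes from \eqref{Eq:Quintic}. The points $p_3,q_3,r_3$ are imaginary and proper, and $s_3=g(s_2)$ is real and proper.

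$(4)$ For $\varphi_3$ and the points $q_3,\bar q_3,s_3$, we have
$$\varepsilon=2(b+e-2\delta)+e-(2k+e-4\delta)=e>0.$$
So there is a quadratic map centred at these points. It gives $\varphi_4$ and, by \eqref{Eq:Quad}, the last row.

Let $p'$ be the proper point over which $p_4$ lies. Its multiplicity is at least $k-2\delta$, so $\kappa(\varphi_4,p')\le k-2\delta<k$.
\end{proof}

\section{Generators of $\Bir_\R(\p^2)$}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
Suppose that $G$ has a left coset in $\Bir_\R(\p^2)$ other than itself. Among all pairs formed by a map $\varphi$ in this coset and a point $p\in\p^2(\C)$, choose one for which $\big(\kappa(\varphi,p),\deg\varphi\big)$ is lexicographically minimal. Then $d=\deg\varphi>1$, and $m(p)$ is the largest multiplicity of $\varphi$.

By Proposition~\ref{Prop:Real}, the point $p$ is imaginary. Every real point $s\in\p^2$ satisfies $2m(p)+m(s)\le d$: otherwise, by Example~\ref{Exa:Quad}, a quadratic map centred at $p,\bar p,s$ would preserve $\kappa$ and lower the degree. So Lemma~\ref{Lem:Heavy} provides a heavy triple $(p,q,r)$, and Proposition~\ref{Prop:Imag} contradicts the minimality of $\kappa(\varphi,p)$.
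\end{proof}

\section{Related results}\label{Sec:Other}

\subsection*{Size of the generating set}
Zimmermann showed that $\Aut_\R(\p^2)$ together with countably many maps never generates $\Bir_\R(\p^2)$ \cite[Theorem 1.1]{Zim}. An uncountable family, such as the standard quintic transformations, is therefore unavoidable.

\subsection*{Birational diffeomorphisms}
The article \cite{BM} also gives generators for the groups of birational diffeomorphisms of the real projective plane, the sphere and the torus; the case of the plane is the theorem of \cite{RV}. Our auxiliary quadratic maps have a real base-point, so these separate statements are not reproved here.

\end{document}
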